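# Polynomial formulas for the Betti numbers of unitary Shimura varieties in congruence towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the multiplicity of a cohomological representation in the discrete spectrum of a unitary group as a function of a principal congruence level. For levels supported on a set of primes of positive density, we prove that it is exactly a finite combination of multiplicative functions whose local factors are uniform in the prime. As an application, each intersection Betti number at level $\mathfrak p^n$ is a polynomial $P_n$ in the norm of $\mathfrak p$, and $\sum_nP_n(x)T^n$ is a rational function of $x$ and $T$. The rank and the signatures are arbitrary.

## Introduction

The genus of the modular curve of odd prime level $p$ is a polynomial in $p$, and so is the genus of the Fermat curve of degree $p$. Sarnak and Adams [SA] took up the problem of extending this to the Betti numbers of general congruence covers. They proved that the Betti numbers of abelian covers are polynomial periodic in the level. Adams [Ad] approached non-abelian covering groups through character varieties, hence through representations of a fixed dimension. For the congruence covers of a locally symmetric space the relevant representations have unbounded dimension. In this paper we obtain exact formulas for the spaces attached to unitary groups, at levels supported on a set of primes of positive density.

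### The problem

Let $E/F$ be a CM extension of a totally real field, and let $G$ be an inner form of the quasi-split unitary group $\mathrm U(N)$ of $E/F$. Fix a compact open subgroup $K=\prod_vK_v$ of $G(\mathbb A_{F,f})$. If $\mathfrak n$ is an ideal supported at split primes where $K_{\mathfrak p}=\mathrm{GL}_N(\mathcal O_{\mathfrak p})$, let $K(\mathfrak n)\subset K$ be the principal congruence subgroup, and put
$$X(\mathfrak n)=G(F)\backslash G(\mathbb A_F)/K_\infty K(\mathfrak n),$$
where $K_\infty$ is a maximal compact subgroup of $G(F\otimes\mathbb R)$. Write $q_{\mathfrak p}$ for the norm of $\mathfrak p$.

**Question.** Let $b(\mathfrak n)$ be an intersection Betti number of the Baily–Borel compactification of $X(\mathfrak n)$. Is $b(\mathfrak p^n)$ a polynomial in $q_{\mathfrak p}$? Is $\sum_nb(\mathfrak p^n)T^n$ rational?

No general principle gives a positive answer. For instance, the number of cusps of a Hilbert modular surface of level $p$, and with it the third Betti number of the open surface, involves the order of the fundamental unit modulo $p$.

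### The main result

Let $\mathbb K=\bigcup_D\mathbb C(x^{1/D})$. An *exponential polynomial* is a finite sum
$$u(x,n)=\sum c(x)\,n^a z^n x^{bn},$$
with $c\in\mathbb K$, $a\in\mathbb Z_{\ge0}$, $b\in\mathbb Q$ and $z$ a root of unity.

Let $N_0$ be the least common multiple of the orders of the roots of unity of degree at most $N$ over $E$. We allow either of the following sets $\mathcal P$ of primes of $F$.

- **(a)** The primes split in $E$ with $q_{\mathfrak p}\equiv1 \pmod{N_0}$.
- **(b)** All primes split in $E$, provided that $G(F_{v_0})$ is the multiplicative group of a division algebra for some prime $v_0$ as in (a).

For an irreducible unitary representation $\pi_\infty$ of $G(F\otimes\mathbb R)$, put
$$\operatorname{mult}(\pi_\infty,\mathfrak n)=\sum_{\pi_f}m_{\rm disc}(\pi_\infty\otimes\pi_f)\dim\pi_f^{K(\mathfrak n)}.$$

**Theorem 1** (§4.5). *Assume that $\pi_\infty$ has the infinitesimal character of an irreducible algebraic representation. There are a finite set of primes $\Sigma$, complex numbers $c_1,\dots,c_t$ and exponential polynomials $u_1,\dots,u_t$ such that*
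$$\operatorname{mult}(\pi_\infty,\mathfrak n)=\sum_{i=1}^tc_i\prod_{\mathfrak p^n\Vert\mathfrak n}u_i(q_{\mathfrak p},n)\tag{1}$$
*for every ideal $\mathfrak n$ supported on $\mathcal P\setminus\Sigma$.*

### Some remarks

The trace formula gives exact expressions for Euler characteristics and for the multiplicities of sufficiently regular discrete series [A1]. For non-tempered $\pi_\infty$ in arbitrary rank, the results known to us are asymptotic. They include the upper bounds of Calegari–Emerton [CE], Marshall–Shin [MS] and Gerbelli-Gauthier [Ge]. The closest work is that of Dalal and Gerbelli-Gauthier [DG], who find the leading term at split levels for a class of $\pi_\infty$ when $E/F$ is unramified at all finite places. Formula (1) has no error term, and applies to every cohomological $\pi_\infty$ and every $E/F$.

We do not treat levels divisible by inert primes. Outside case (b), we also do not treat split primes in the other classes modulo $N_0$. The congruence condition is used only in Lemma 4.4.1.

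Like [MS], [Ge] and [DG], we rely on Mok's theorems for quasi-split unitary groups [Mo], and we inherit their prerequisites. These are the stabilization of the twisted trace formula [MW2], including the weighted fundamental lemma (see [HD]), and the local results of [AGIKMS]. We do not need the endoscopic classification for inner forms.

### Application: intersection Betti numbers

**Theorem 2** (§5). *Fix an algebraic coefficient system and a degree, and let $b(\mathfrak n)$ be the corresponding intersection Betti number. Then $b(\mathfrak n)$ has the form (1). Moreover, there are polynomials $P_n\in\mathbb Q[x]$ such that*
$$b(\mathfrak p^n)=P_n(q_{\mathfrak p})$$
*for all $n\ge1$ and all $\mathfrak p\in\mathcal P$ outside a finite set independent of $n$, and $\sum_{n\ge1}P_n(x)T^n\in\mathbb Q(x,T)$.*

When $G$ is anisotropic, these are the ordinary Betti numbers. The same statement holds for the Hodge numbers of $L^2$-cohomology.

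### Reduction to a Plancherel integral

After stabilization, $\operatorname{mult}(\pi_\infty,\mathfrak n)$ is a sum over Arthur parameters $\boxplus_i\tau_i[d_i]$. Each cusp form $\tau_i$ is weighted at $\mathfrak p$ by the dimension of the fixed vectors in the Speh representation built from $\tau_{i,\mathfrak p}$. We count the $\tau_i$ with these weights by induction on the rank, following the method of Taïbi [Ta] that is also used in [DG]. Each step applies the Speh construction once more, so we must allow its iterates $\Psi$. The geometric side then leads to the following statement.

**Theorem 3** (Theorem 3.3.1). *Let $L$ be a $p$-adic field with residue field $\mathbb F_q$, and let $\zeta\in L$ be a root of unity of a fixed order. For $p$ large, the Plancherel integral*
$$\int\omega_\tau(\zeta)\,\dim(\Psi\tau)^{K_n}\,d\mu(\tau)$$
*over the tempered dual of $\mathrm{GL}_m(L)$ is an exponential polynomial in $(q,n)$ that does not depend on $L$.*

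### Evaluation of the Plancherel integral

The proof is an induction on depth with two ingredients.

**(i) Germs.** By a theorem of Murnaghan [Mu], the dimensions in question are governed by Shalika germs of semisimple elements. These obey a recursion that removes the leading term of the element. For regular elements such a recursion is due to Waldspurger [Wa], and it was made explicit by Kivinen–Tsai [KT]. We need singular elements, but only the shape of the recursion, for which we give a short proof.

**(ii) Plancherel masses.** The mass of a component of the tempered dual obeys a parallel recursion. The two combine into a first-order linear recurrence for the average of the germs over all representations of bounded depth.

## Leitfaden

Section 1 proves the recursion for germs, and Section 2 transfers it to representations. Section 3 proves Theorem 3. Section 4 contains the global argument and the proof of Theorem 1. Theorem 2 is deduced in Section 5.

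## Conventions and notations

- A $p$-adic field $L$ has ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field $\mathbb F_q$. The valuation $v$ on $\bar L$ satisfies $v(\varpi)=1$, and $|y|=q^{-v(y)}$.
- A statement holds for *almost all $L$* if, for each bound on $e(L/\mathbb Q_p)$, it holds once $p$ is large. In particular $p$ exceeds all the ranks that occur, so all the field extensions that occur are tame.
- We write $G_a=\mathrm{GL}_a(L)$ and $K_n=1+\varpi^nM_a(\mathcal O)$. The Haar measure on a general linear group gives volume $1$ to a maximal compact subgroup. We put $\kappa_a(q)=\prod_{i=1}^a(1-q^{-i})$.
- For a partition $\lambda$ of $a$, $P_\lambda$ is the standard parabolic subgroup with blocks of sizes $\lambda_i$. Its nilradical is $\mathfrak u_\lambda$, and $[\lambda]_q=|(\mathrm{GL}_a/P_\lambda)(\mathbb F_q)|$.
- Exponential polynomials form a ring that contains the periodic functions of $n$. It is stable under $x\mapsto x^f$, under affine substitutions in $n$ with integer coefficients, and under taking partial sums.

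## 1. Germs of semisimple orbital integrals

### 1.1. Lattice functions

**1.1.1.** Let $V$ be an $L$-vector space of dimension $a$, and let $\mathfrak g=\operatorname{End}V$. The space $\mathcal N_a$ of invariant distributions supported on the nilpotent cone has the basis
$$\mu_\lambda(f)=\int_{\mathrm{GL}_a(\mathcal O)}\int_{\mathfrak u_\lambda}f(gXg^{-1})\,dX\,dg,\qquad \operatorname{vol}\mathfrak u_\lambda(\mathcal O)=1.$$
Here $\mu_\lambda$ is an invariant measure on the orbit whose Jordan type is the transpose of $\lambda$ [H1]. We have $\mu_\lambda(f(\varpi\,\cdot))=q^{\dim\mathfrak u_\lambda}\mu_\lambda(f)$.

**1.1.2.** A *lattice function* on $V$ is a function
$$\Lambda(t)=\bigoplus_i\varpi^{\lceil t-\theta_i\rceil}\mathcal Oe_i\qquad(t\in\mathbb R),$$
where $(e_i)$ is a basis and $\theta_i\in\mathbb R$. Its $G_a$-orbit is determined by its *type* $\theta$, the multiset of the $\theta_i$ in $\mathbb R/\mathbb Z$. Let $G_\Lambda$ be its stabilizer, and put
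$$\mathfrak g_{\Lambda,s}=\{X: X\Lambda(t)\subset\Lambda(t+s)\text{ for all }t\},\qquad f_{\theta,s}=\operatorname{vol}(G_\Lambda)^{-1}\mathbf 1_{\mathfrak g_{\Lambda,s}}.$$

**1.1.3.** Let $Y$ generate an extension $\tilde L/L$ of degree $b$, and let $V=\tilde L^k$, so that $a=bk$. The centralizer of $Y$ is $H=\mathrm{GL}_k(\tilde L)$. The orbital integral $\mu_Y$ satisfies
$$\mu_Y(f_{\theta,s})=\sum_\Lambda\operatorname{vol}(H\cap G_\Lambda)^{-1},\tag{2}$$
where $\Lambda$ runs over the $H$-orbits of lattice functions of type $\theta$ with $Y\in\mathfrak g_{\Lambda,s}$.

**Theorem 1.1.4** (DeBacker [De, Thm. 2.1.5]). *For almost all $L$, there is a unique $\Gamma(Y)=\sum_\lambda\Gamma_\lambda(Y)\mu_\lambda\in\mathcal N_a$ that agrees with $\mu_Y$ on $C_c(\mathfrak g/\mathfrak g_{\Lambda,s})$ for all $\Lambda$ and all $s\le v(Y)$.*

The element $\Gamma(Y)$ is already determined by the functions invariant under one sufficiently large lattice. It therefore does not change when a scalar is added to $Y$.

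### 1.2. Separating nilpotent orbits

**Lemma 1.2.1.** *For fixed $\lambda,\theta,s$, the number $\mu_\lambda(f_{\theta,s})$ is a rational function of $q$ that does not depend on $L$.*

*Proof.* We may assume that $G_\Lambda$ contains the standard Iwahori subgroup $I$. The inner integral in 1.1.1 is constant on each double coset $IwP_\lambda(\mathcal O)$, with $w$ a permutation matrix. It is then the volume of a product of fractional ideals, hence a fixed power of $q$. The volumes of the double cosets and of $G_\Lambda$ are rational in $q$. ∎

**Lemma 1.2.2.** *Fix $s\in\mathbb R$. If $T\in\mathcal N_a$ vanishes on $f_{\theta,s}$ for every $\theta$, then $T=0$.*

*Proof.* Fix $\Lambda$. The space $\operatorname{gr}\Lambda=\bigoplus_{t\in\mathbb R/\mathbb Z}\Lambda(t)/\Lambda(t+)$ is graded by $\mathbb R/\mathbb Z$. Its endomorphisms of degree $s$ form the space $\mathfrak g_{\Lambda,s}/\mathfrak g_{\Lambda,s+}$. The image $\bar X$ of $X\in\mathfrak g_{\Lambda,s}$ satisfies $\operatorname{rk}\bar X^j\le\operatorname{rk}X^j$ for all $j$. Hence $T$ induces a linear form $\bar T$ on the functions of a nilpotent $\bar X$, and $\bar T$ is invariant under graded automorphisms.

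We claim that $\bar T=0$. Given a flag of graded subspaces, choose the basis $(e_i)$ compatibly with it. Move the $\theta_i$ by small amounts that are constant on each step of the flag and larger on the earlier steps. The new lattice function $\Lambda'$ satisfies
$$\mathfrak g_{\Lambda',s}=\{X\in\mathfrak g_{\Lambda,s}:\bar X\text{ preserves the flag}\}.$$
So $\bar T$ kills every function that counts $\bar X$-stable flags with prescribed graded dimensions.

Consider the Hall algebra of graded spaces with a nilpotent endomorphism of degree $s$. The functions just described are the products of the elements $1_\alpha$, where $1_\alpha$ is the constant function $1$ in graded dimension $\alpha$. It is enough to show that the $1_\alpha$ generate this algebra.

Let $\sigma_\alpha$ be the characteristic function of $\bar X=0$ in graded dimension $\alpha$, and put $\epsilon(\alpha)=\prod_t(-1)^{\alpha_t}q^{\alpha_t(\alpha_t-1)/2}$. By the $q$-binomial theorem, the sum of $\epsilon(\dim U)$ over the graded subspaces $U\subset\ker\bar X$ vanishes when $\ker\bar X\ne0$. Thus
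$$\sum_{\alpha'+\alpha''=\alpha}\epsilon(\alpha')\,\sigma_{\alpha'}*1_{\alpha''}=0\qquad(\alpha\neq0).$$
By induction, every $\sigma_\alpha$ lies in the subalgebra generated by the $1_\alpha$.

The $\sigma_\alpha$ in turn generate the whole algebra (cf. [VV]). Indeed, given $X_0$, take their product along the graded dimensions of $\ker X_0^j/\ker X_0^{j-1}$. This product is non-zero at $X_0$. It vanishes at $\bar X$ unless $\dim\ker\bar X^j\ge\dim\ker X_0^j$ in each degree and for each $j$. These dimensions determine the isomorphism class, so the products form a triangular basis. The claim follows.

Now suppose that $T\neq0$, and take $X_0$ in an orbit that is maximal among those occurring in $T$. Choose $\Lambda$ using a Jordan basis, so that $X_0$ is homogeneous of degree $s$. By the rank inequality, every nilpotent element of $X_0+\mathfrak g_{\Lambda,s+}$ has $X_0$ in the closure of its orbit. Exactly one orbit occurring in $T$ therefore meets this coset. So $T$ does not vanish on its characteristic function, contrary to the claim. ∎

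### 1.3. Descent

**1.3.1.** Call $\beta\in\bar L^\times$ a *monomial* if some power of $\beta$ with exponent prime to $p$ lies in $\varpi^{\mathbb Z}$. A non-zero element $y$ of a tame extension is uniquely the product of a monomial, its *leading term*, and a principal unit. The leading term lies in $L(y)$. We always choose monomial uniformizers in tame extensions.

Suppose that $v(\beta)=-r$, with $r=h/e$ in lowest terms. Then $\xi=\beta^e\varpi^h$ is a root of unity of order prime to $p$. The field $L_\beta=L(\beta)$ has ramification index $e$ and residue degree $f=[L(\xi):L]$. The Galois orbits of monomials with given $r$ and $f$ thus correspond to the Frobenius orbits of size $f$ in $\bar{\mathbb F}_q^\times$. Their number is a polynomial in $q$ depending only on $f$.

**1.3.2.** In the setting of 1.1.3, let $Y\neq0$ have leading term $\beta$, with $r,e,f$ as above. Put $Y'=Y-\beta$, and regard it as an $L_\beta$-linear endomorphism of $V$. Write $b=efb'$.

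An $L_\beta$-lattice function $\Lambda'$ of type $\theta'$ gives the $L$-lattice function $t\mapsto\Lambda'(et)$. The type $\theta$ of the latter consists of $f$ copies of the preimage of $\theta'$ under multiplication by $e$. In particular $\theta$ determines $\theta'$.

The next lemma is a special case of descent along a good element, as in [KM].

**Lemma 1.3.3.** *We have $\mu_Y(f_{\theta,-r})=\mu_{Y'}(f_{\theta',-er})$ if $\theta$ comes from some $\theta'$. Otherwise $\mu_Y(f_{\theta,-r})=0$.*

*Proof.* Suppose that $Y\in\mathfrak g_{\Lambda,-r}$, and write $Y=\beta u$. There are infinitely many $j$ with $\beta^{p^j}=\varpi^{-r(p^j-1)}\beta$ and $r(p^j-1)\in\mathbb Z$. For such $j$ we have $\beta u^{p^j}\in\mathfrak g_{\Lambda,-r}$. Since $u^{p^j}\to1$, we get $\beta\in\mathfrak g_{\Lambda,-r}$.

Every fractional ideal of $L_\beta$ is spanned by elements $\beta^i\varpi^j$ with $i\ge0$. So $\Lambda$ comes from an $L_\beta$-lattice function $\Lambda'$, and $Y'\in\mathfrak g_{\Lambda',-er}$. The converse is clear. The elements $Y$ and $Y'$ have the same centralizer, so the lemma follows from (2). ∎

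### 1.4. The recursion

Let $\lambda_0=(k,\dots,k)$, with $b$ parts, and put $t(Y)=\Gamma_{\lambda_0}(Y)$.

**Lemma 1.4.1.** *The distribution $\Gamma(Y)$ is supported on $\{X^b=0\}$. If $\tilde f$ is the residue degree of $\tilde L/L$, then*
$$t(Y)=\kappa_k(q^{\tilde f})\,\kappa_k(q)^{-b}\,\bigl(q^{b-\tilde f}\,|\operatorname{disc}Y|\bigr)^{-k^2/2}.$$

*Proof.* Put $y=\varpi^jY$. For a fixed test function $f_0$ and large $j$, we have
$$\mu_y(f_0)=\sum_\lambda q^{j\dim\mathfrak u_\lambda}\,\Gamma_\lambda(Y)\,\mu_\lambda(f_0).$$
The minimal polynomial of $y$ tends to $X^b$. So the left side vanishes for large $j$ if the support of $f_0$ avoids $\{X^b=0\}$. This gives the first assertion.

Now let $f_0$ be the characteristic function of the $X\in M_a(\mathcal O)$ whose reduction is nilpotent with $k$ Jordan blocks of size $b$. By the first assertion and semicontinuity of rank, only $\lambda_0$ contributes on the right. An element of $\mathfrak u_{\lambda_0}(\mathcal O)$ lies in the support exactly when its $b-1$ superdiagonal blocks are invertible over $\mathcal O$. Hence $\mu_{\lambda_0}(f_0)=\kappa_k(q)^{b-1}$.

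On the left we count the $\mathcal O[y]$-lattices in $V$ whose reduction modulo $\varpi$ is free of rank $k$. By Nakayama's lemma these are the free lattices, and they form one $H$-orbit. So
$$\mu_y(f_0)=[\mathrm{GL}_k(\mathcal O_{\tilde L}):\mathrm{GL}_k(\mathcal O[y])]=[\mathcal O_{\tilde L}:\mathcal O[y]]^{k^2}\,\kappa_k(q^{\tilde f})/\kappa_k(q).$$
Since $\tilde L/L$ is tame, $[\mathcal O_{\tilde L}:\mathcal O[y]]^2=q^{jb(b-1)}\,q^{\tilde f-b}\,|\operatorname{disc}Y|^{-1}$. Finally $\dim\mathfrak u_{\lambda_0}=k^2b(b-1)/2$, and the formula follows. ∎

Define a vector $c(Y)$ by
$$c_\lambda(Y)=\frac{[\lambda_0]_q}{[\lambda]_q}\cdot\frac{\Gamma_\lambda(Y)}{t(Y)}.$$
If $b=1$, this is the basis vector indexed by the partition $(k)$.

**Proposition 1.4.2.** *Fix $f,b',k$ and a rational number $r_0\in[0,1)$. There are matrices $T(r)=T(r;f,b',k)$, for $r\in r_0+\mathbb Z_{\ge0}$, whose entries have the form $c(x)x^{\alpha\lfloor r\rfloor}$ with $c\in\mathbb K$ and $\alpha\in\mathbb Q$, such that*
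$$c(Y)=T(r)|_{x=q}\;c(Y')$$
*for almost all $L$ and all $Y$ as in 1.3.2 with these invariants.*

*Proof.* By Lemmas 1.2.1 and 1.2.2, there is a finite set of types $\theta$ for which the matrix $A=(\mu_\lambda(f_{\theta,-r_0}))$ is invertible over $\mathbb Q(x)$. It is then invertible at $x=q$ for large $q$. Let $B=(\mu_{\lambda'}(f_{\theta',-er_0}))$ be the corresponding matrix over $L_\beta$, with a row of zeros when $\theta'$ does not exist.

Theorem 1.1.4 and Lemma 1.3.3 give
$$A\,\operatorname{diag}\bigl(q^{\lfloor r\rfloor\dim\mathfrak u_\lambda}\bigr)\,\Gamma(Y)=B\,\operatorname{diag}\bigl(q^{ef\lfloor r\rfloor\dim\mathfrak u_{\lambda'}}\bigr)\,\Gamma(Y').$$
Two conjugates of $Y$ with different leading terms differ by an element of valuation $-r$. Hence $|\operatorname{disc}Y|=q^{rb(b-b')}|\operatorname{disc}Y'|_{L_\beta}$. By Lemma 1.4.1,
$$t(Y')/t(Y)=\kappa_k(q)^b\,\kappa_k(q^f)^{-b'}\,q^{k^2(b-fb'+rb(b-b'))/2}.$$
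The two displayed formulas together give $T(r)$. ∎

## 2. Fixed vectors in Speh representations

### 2.1. The Speh operators

**2.1.1.** Let $R(L)=\bigoplus_aR_a$ be the sum of the Grothendieck groups of the $G_a$, made into a ring by normalized parabolic induction. For $\rho$ supercuspidal, let $\mathrm{St}(\rho,k)$ be the essentially square-integrable representation attached to the segment of length $k$ centered at $\rho$. Let $Z(\rho,k)$ be its Zelevinsky dual. The ring $R(L)$ is a polynomial ring on either of these two families [Ze].

For $d\ge1$, let $S_d$ be the ring endomorphism that sends each $\delta=\mathrm{St}(\rho,k)$ to the Langlands quotient of
$$\delta|\cdot|^{(d-1)/2}\times\dots\times\delta|\cdot|^{(1-d)/2}.$$
If $\tau$ is tempered, then $S_d\tau$ is the representation with Arthur parameter $\tau[d]$. An *iterated Speh operator* $\Psi$ is a composite of finitely many $S_d$.

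By [Ze] and Tadić's determinantal formula [Td], $\Psi(\mathrm{St}(\rho,k))$ is a polynomial in the $Z(\rho|\cdot|^i,k')$, and this polynomial does not depend on $\rho$ or $L$.

**2.1.2.** Put $B_a(n)=[(1,\dots,1)]_q\,q^{(n-1)a(a-1)/2}$. For $\pi\in R_a$ and $n\geq1$, define
$$\delta_n(\pi)=\dim\pi^{K_n}/B_a(n).$$
By the Iwasawa decomposition, $\delta_n:R(L)\to\mathbb Q$ is a ring homomorphism (cf. [Su, §3]). Both $\delta_n$ and $\delta_n\circ\Psi$ are invariant under unramified twists.

### 2.2. Character expansions

**2.2.1.** Let $\pi$ be an irreducible representation of $G_a$. Near the identity, its character equals that of $\sum_\lambda c_\lambda(\pi)\operatorname{Ind}_{P_\lambda}^{G_a}1$ for a unique vector $c(\pi)$ [H1]. We use three facts.

1. The germ of $\operatorname{Ind}_{P_\lambda}^{G_a}1$ is $[\lambda]_q\,\hat\mu_\lambda$, up to a factor independent of $\lambda$. Proportionality is proved in [H1], and the constant is found by evaluating on $K_n$.
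2. The maximal orbit that occurs in the expansion has coefficient $1$ [MW1, II.2].
3. For almost all $L$, the expansion is valid on $K_n$ if $\pi$ has depth at most $n-1$ [De, Thm. 3.5.2]. If the depth is larger, then $\pi^{K_n}=0$.

For $p>b$, a supercuspidal representation $\rho$ of $G_b$ has a parameter induced from a character of an extension $\tilde L$ of degree $b$. The Howe factorization of this character [H2] gives a tower
$$L=L_0\subsetneq L_1\subsetneq\dots\subsetneq L_t=\tilde L$$
and jumps $r_1>\dots>r_t\ge0$. The same tower and jumps belong to the admissible pair from which $\rho$ is constructed, since the rectifier is tamely ramified [BH].

**Theorem 2.2.2** (Murnaghan [Mu]). *Fix $b$ and $k$. For almost all $L$ and every such $\rho$, there is an element $Y=y_1+\dots+y_t$ with the following properties.*

- *We have $y_i\in L_i$ and $v(y_i)=-r_i$, and the leading term of $y_i$ generates $L_i$ over $L_{i-1}$.*
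- *Near the identity, the character of $Z(\rho,k)$ is a multiple of $\hat\mu_Y$, where $Y$ acts on $\tilde L^k$.*

Murnaghan's theorem covers every irreducible representation in the Bernstein component of $Z(\rho,k)$. It expands the character in the Fourier transforms of the orbits of $Y+X$, with $X$ nilpotent in $\mathfrak{gl}_k(\tilde L)$. The coefficients are proportional to those of the corresponding Iwahori-spherical representation of $\mathrm{GL}_k(\tilde L)$. For $Z(\rho,k)$ that representation is a character, so only $X=0$ occurs.

**Corollary 2.2.3.** *We have $c(Z(\rho,k))=c(Y)$. This vector is obtained from the basis vector $(k)$ by applying one matrix of Proposition 1.4.2 for each step of the tower. In particular, for $\rho$ of depth zero, it is the value at $q$ of a vector over $\mathbb K$ that depends only on $b$ and $k$.*

*Proof.* By Theorem 2.2.2 and fact 1, the two vectors are proportional. By Lemma 1.4.1 and fact 2, both have entry $1$ at $\lambda_0$. Apply Proposition 1.4.2 repeatedly, noting that $Y'$ differs from $y_2+\dots+y_t$ by a scalar in $L_1$. ∎

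**2.2.4.** Let $\mathcal R$ be the polynomial ring over $\mathbb C$ in variables $w_{b,k,\lambda}$, where $\lambda$ is a partition of $bk$. Define ring homomorphisms $g:R(L)\to\mathcal R$ and $\operatorname{ev}_n:\mathcal R\to\mathbb C$ by
$$g(Z(\rho,k))=\sum_\lambda c_\lambda(Z(\rho,k))\,w_{b,k,\lambda},\qquad \operatorname{ev}_n(w_{b,k,\lambda})=\prod_iB_{\lambda_i}(n)^{-1}.$$
Fix $m$ and $\Psi$. By fact 3, for almost all $L$ and every tempered representation $\tau$ of $G_m$,
$$\delta_n(\Psi\tau)=\begin{cases}\operatorname{ev}_n\,g(\Psi\tau)&\text{if }\operatorname{depth}\tau\le n-1,\\0&\text{otherwise.}\end{cases}\tag{3}$$
The elements $g(\Psi\tau)$ lie in a finite-dimensional subspace of $\mathcal R$ that is independent of $L$. They do not change when a square-integrable factor of $\tau$ is twisted by a character.

### 2.3. Removing the leading term

**2.3.1.** Fix a rational number $r>0$. We consider parameters of dimension less than $p$ and depth at most $r$. On these, the ramification subgroup $W_L^r$ acts through characters. Under class field theory such a character has the form $1+y\mapsto\psi(\operatorname{Tr}\beta y)$ on a tame extension, where $\psi$ is a fixed additive character of conductor $\varpi\mathcal O$. Here $\beta$ is uniquely determined, and is either $0$ or a monomial of valuation $-r$.

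For each Galois orbit of such $\beta$, choose a representative and a unitary character $\chi_\beta$ of $L_\beta^\times$ that restricts to it. We put $L_0=L$ and $\chi_0=1$. Write $e_\beta,f_\beta$ for the ramification index and residue degree of $L_\beta$.

By Clifford theory, a parameter of depth at most $r$ is uniquely of the form
$$\varphi=\bigoplus_\beta\operatorname{Ind}_{L_\beta}^L(\chi_\beta\otimes\varphi_\beta),\tag{4}$$
where $\varphi_\beta$ is a parameter over $L_\beta$ of depth less than $e_\beta r$. The operation $\operatorname{Ind}(\chi_\beta\otimes-)$ preserves irreducibility and commutes with unramified twists. It defines a map $\rho'\mapsto\rho$ on supercuspidal representations, and hence a ring homomorphism
$$\iota_\beta:Z(\rho',k)\longmapsto Z(\rho,k).$$
By 2.1.1, $\iota_\beta$ sends $\mathrm{St}(\rho',k)$ to $\mathrm{St}(\rho,k)$ and commutes with $\Psi$.

**Lemma 2.3.2.** *In bounded rank and for almost all $L$, we have $g\circ\iota_\beta=T_\beta\circ g$. Here $T_\beta$ is the identity if $L_\beta=L$. Otherwise it is the ring endomorphism*
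$$w_{b',k,\lambda'}\longmapsto\sum_\lambda T(r;f_\beta,b',k)_{\lambda\lambda'}\big|_{x=q}\;w_{e_\beta f_\beta b',k,\lambda}.$$

*Proof.* If $L_\beta=L$, then $\rho$ is a twist of $\rho'$. Otherwise the Howe tower of $\rho$ begins with $L\subset L_\beta$, with jump $r$, and continues with the tower of $\rho'$. Apply Corollary 2.2.3. ∎

## 3. The Plancherel integral

### 3.1. Masses of components

**3.1.1.** A tempered representation of $G_m$ is a product $\tau=\sigma_1\times\dots\times\sigma_t$ of square-integrable representations. Its *component* $\mathfrak s$ is obtained by twisting the $\sigma_i$ by unitary unramified characters $\chi_i$. Let $t_i$ be the number of unramified characters that fix $\sigma_i$, and use the coordinates $z_i=\chi_i(\varpi)^{t_i}$. Let $W_{\mathfrak s}$ be the group of permutations of the factors that preserve their classes modulo unramified twists.

Let $\varphi$ be the parameter of $\tau$. Form $\gamma(s,\operatorname{End}\varphi)$ with an additive character of conductor $\mathcal O$, and divide it by $\prod_i(1-q^{-t_is})$. Let $\Delta(\tau)$ be the absolute value of the result at $s=0$. The Plancherel formula for $\mathrm{GL}_m$ ([Sh], [HII]; see [BP, §2]) gives
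$$\mu(\mathfrak s)=\kappa_m(q)\,\mu^*(\mathfrak s),\qquad\mu^*(\mathfrak s)=|W_{\mathfrak s}|^{-1}\int_{|z_i|=1}\Delta(\tau_z)\,dz,\tag{5}$$
where the torus has volume $1$.

**Lemma 3.1.2.** *Let $\mathfrak s$ correspond to components $\mathfrak s_\beta$ of rank $m_\beta$ under (4). Then $\mu^*(\mathfrak s)=q^{\eta}\prod_\beta\mu^*(\mathfrak s_\beta)$, where*
$$2\eta=(1+r)\Bigl(m^2-\sum_\beta e_\beta f_\beta m_\beta^2\Bigr)+\sum_\beta f_\beta(e_\beta-1)m_\beta^2.$$

*Proof.* The $W_L^r$-invariant part of $\operatorname{End}\varphi$ is $\bigoplus_\beta\operatorname{Ind}_{L_\beta}^L\operatorname{End}\varphi_\beta$. Its complement has all slopes equal to $r$. The complement therefore has trivial $L$-factor, and its conductor is $1+r$ times its dimension.

Induction preserves $L$-factors, and it changes conductors by the rule $a(\operatorname{Ind}U)=f(a(U)+(e-1)\dim U)$. The coordinates $z_i$, the deleted factors and the groups $W_{\mathfrak s}$ are the same on both sides. The lemma now follows from (5). ∎

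### 3.2. Depth zero

Fix $\Psi$ and the order of a root of unity $\zeta\in L$. Let $D$ be a common denominator for the depths in the ranks under consideration. For $j\ge0$, define the averaged germ
$$A^L_m(j)=\sum_{\operatorname{depth}\mathfrak s\,\le\, j/D}\mu^*(\mathfrak s)\,\omega_{\mathfrak s}(\zeta)\,g(\Psi\mathfrak s)\in\mathcal R.$$
The sum is over components of rank $m$, and $\omega_{\mathfrak s}$ is the central character restricted to $\mathcal O^\times$. Twisting by a tamely ramified character permutes these components and preserves $\mu^*$ and $g\circ\Psi$. Hence
$$A_m^L(j)=0\quad\text{unless }\zeta^m=1.\tag{6}$$

**Lemma 3.2.1.** *For almost all $L$, $A^L_m(0)$ is the value at $q$ of a fixed element of $\mathcal R\otimes\mathbb K$.*

*Proof.* The supercuspidal components of rank $b$ and depth zero correspond to the Frobenius orbits of size $b$ of characters of $\mathbb F_{q^b}^\times$. A general component of depth zero is a set of distinct orbits $\theta_i$, of sizes $b_i$, each with a partition $\lambda^i$. Call the multiset $\{(b_i,\lambda^i)\}$ its *pattern*. There are finitely many patterns. We fix one and consider the three factors in turn.

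By Corollary 2.2.3, $g(\Psi\mathfrak s)$ depends only on the pattern and has the required form.

The function $\Delta(\tau_z)$ is the product of an element of $\mathbb Q(q^{1/2})$, depending only on the pattern, and of factors
$$\frac{1-(z/z')\,q^{-b_i|a-a'|/2}}{1-(z/z')\,q^{-b_i(a+a')/2}}.$$
There is one such factor for each ordered pair of different entries $a,a'$ of the same partition $\lambda^i$ (possibly of equal size), with coordinates $z,z'$. Expand the denominators. The constant term in the $z$'s is a finite combination of sums of monomials in $q^{-1/2}$ over the lattice points of rational polyhedra. It is therefore rational in $q^{1/2}$.

It remains to sum $\omega_{\mathfrak s}(\zeta)=\prod_i\theta_i(\zeta)^{|\lambda^i|}$ over the components with the given pattern. We remove the condition that the orbits be distinct by inclusion–exclusion. The sum becomes a fixed polynomial in the quantities
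$$\sum_{\theta\text{ of size }b}\theta(\zeta^i)=\frac1b\sum_{\substack{c\mid b\\ \zeta^{ib/c}=1}}\text{Möb}(b/c)\,(q^c-1).$$
These are polynomials in $q$ that depend on $\zeta$ only through its order. ∎

### 3.3. Induction on depth

**Theorem 3.3.1.** *Fix $m$, $\Psi$ and the order of $\zeta$. There is an exponential polynomial $u$ such that, for almost all $L$ containing $\zeta$ and all $n\ge1$,*
$$\int\omega_\tau(\zeta)\,\delta_n(\Psi\tau)\,d\mu(\tau)=u(q,n).$$

*Proof.* By (3) and (5), the integral equals $\kappa_m(q)\operatorname{ev}_nA_m^L(D(n-1))$. It is enough to show that the coordinates of $A_m^L(j)$ are exponential polynomials in $(q,j)$ for $j\ge0$, independently of $L$. We argue by induction on $m$, for all fields at once.

Let $j\ge1$ and $r=j/D$, and decompose the components by (4). The formula for the determinant of an induced representation gives
$$\omega_{\mathfrak s}(\zeta)=\prod_\beta(\varepsilon_\beta\chi_\beta)(\zeta)^{m_\beta}\,\omega_{\mathfrak s_\beta}(\zeta),\qquad\varepsilon_\beta=\det\operatorname{Ind}_{L_\beta}^L1.$$
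Fix the ranks $m_\beta$ and sum over the $\mathfrak s_\beta$. By (6) the result vanishes unless $\zeta^{m_\beta}=1$ for all $\beta$, so the factors $(\varepsilon_\beta\chi_\beta)(\zeta)^{m_\beta}$ may be dropped. Lemmas 2.3.2 and 3.1.2 now give
$$A_m^L(j)=\sum_{\sum e_\beta f_\beta m_\beta=m}q^{\eta}\prod_\beta T_\beta\bigl(A^{L_\beta}_{m_\beta}(e_\beta j-1)\bigr).\tag{7}$$

A term with some $m_\beta=m$ has $L_\beta=L$, and it equals $A^L_m(j-1)$. There are $q$ such terms if $D\mid j$, and one otherwise.

In all other terms every $m_\beta$ is less than $m$. Fix $j$ modulo $D$, which fixes the denominator of $r$. Group the terms according to $m_0$ and the multiset $\{(f_\beta,m_\beta):\beta\ne0,\ m_\beta>0\}$. By 1.3.1 the size of each group is a polynomial in $q$. By the induction hypothesis and Proposition 1.4.2, the terms in a group are all given by the same exponential polynomial.

We have shown that
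$$A_m^L(j)=q^{\lfloor j/D\rfloor-\lfloor (j-1)/D\rfloor}A_m^L(j-1)+U(q,j)\qquad(j\ge1),$$
where $U$ is a vector of exponential polynomials. Divide by $q^{\lfloor j/D\rfloor}$ and sum over $j$. The initial value is given by Lemma 3.2.1, and the induction is complete. ∎

**Example 3.3.2.** Take $m=2$, $\Psi=S_2$ and $\zeta=1$, and put $h=(q-1)^2(q+1)$. The table lists the classes of $\tau$ of depth at most $n-1$ by their least depth under twisting. The masses are divided by $(q-1)q^{n-1}$, and $1\le i\le n-1$.

| class of $\tau$ | total mass | $(c_{(2,2)},c_{(3,1)},c_{(4)})$ of $S_2\tau$ |
|---|---|---|
| principal series, depth $0$ | $q(q-1)/2$ | $(1,0,0)$ |
| Steinberg | $q-1$ | $(1,-1,0)$ |
| supercuspidal, depth $0$ | $q(q-1)/2$ | $(1,-2,2)$ |
| principal series, depth $i$ | $hq^{2i-1}/2$ | $(1,0,0)$ |
| supercuspidal, depth $i$ | $hq^{2i-1}/2$ | $(1,-2q^i,2q^{4i})$ |
| supercuspidal, depth $i-\frac12$ | $hq^{2i-2}$ | $(1,-(q+1)q^{i-1},(q^2+1)q^{4i-3})$ |

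Summing gives $\int\dim(S_2\tau)^{K_n}d\mu(\tau)=q^{7n}(1-q^{-1})(1-q^{-5})$. The example is not used below.

## 4. Stabilization

We take $\mathcal P$ as in case (a) until 4.5.3. A function of $\mathfrak n$ is *uniform* if it has the form (1) for all $\mathfrak n$ supported on $\mathcal P$ outside some finite set. Uniform functions form a $\mathbb C$-algebra.

Fix a conjugate-symplectic Hecke character $\chi$ of $E$, and a non-trivial character $\psi_E$ of $\mathbb A_E/E$ that is trivial on $\mathbb A_F$. Let $S$ be a finite set of finite places outside which $E/F$, $G$, $K$, $\chi$, $\psi_E$ and the transfer factors are unramified. Levels $\mathfrak n$ are prime to $S$.

### 4.1. Test functions at finite places

Call a test function on a $p$-adic group *bounded* if it is supported on the elements that lie in compact subgroups. These elements form an open and closed set, stable under stable conjugacy. Constant terms of bounded functions are bounded, and their endoscopic transfers may be taken to be bounded.

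**Lemma 4.1.1.** *Let $\ell$ be a linear form on the Grothendieck group of a reductive $p$-adic group, supported on finitely many Bernstein components. Suppose that $\ell(\operatorname{Ind}_P(\sigma\otimes\xi))$ is independent of the unramified character $\xi$, for every parabolic subgroup $P$ and every $\sigma$. Then $\ell(\pi)=\operatorname{tr}\pi(f)$ for a bounded function $f$.*

*Proof.* The trace Paley–Wiener theorem [BDK] provides some $f$. Let $\gamma$ be regular semisimple and contained in no compact subgroup. It is elliptic in a Levi subgroup $M$, and some unramified character $\xi$ of $M$ has $\xi(\gamma)\ne1$.

The function $(\xi-1)f_M$ has trace zero in all representations of $M$. Its regular orbital integrals therefore vanish [Ka], and so $O_\gamma(f)=0$. We may thus discard the part of $f$ outside the compact elements without changing any trace. ∎

Let $\mathfrak p^n\Vert\mathfrak n$, and identify $\mathrm U(m)(F_{\mathfrak p})$ with $\mathrm{GL}_m(F_{\mathfrak p})$. By 2.1.2 the lemma applies to $\delta_n\circ\Psi$. We obtain a bounded function $f^\Psi_{m,\mathfrak p}$ with
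$$\operatorname{tr}\pi(f^\Psi_{m,\mathfrak p})=\delta_n(\Psi\pi)\qquad\text{for all }\pi\in R_m.$$
Its constant term along $\mathrm{GL}_a\times\mathrm{GL}_b$ has the same traces, and hence the same orbital integrals, as $f^\Psi_{a,\mathfrak p}\otimes f^\Psi_{b,\mathfrak p}$.

Let $f^\Psi_{m,\mathfrak n}$ be the product of these functions over $\mathfrak p\mid\mathfrak n$, and of the unramified units at the other finite places outside $S$.

**Definition 4.1.2.** Let $v$ be a finite place. Two tempered $L$-parameters of $\mathrm U(m)_v$ are *inertially equivalent* if they come from discrete parameters of a Levi subgroup that differ by an unramified twist. A *step function* is a function on tempered parameters that is constant on inertial classes and supported on finitely many of them.

We write $f(\psi)$ for the value at $f$ of the stable distribution attached to a local Arthur parameter $\psi$ [Mo, Thm. 3.2.1].

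**Lemma 4.1.3.**

1. *Every step function is of the form $\varphi\mapsto f(\varphi)$ for a bounded $f$.*
2. *Let $f$ be bounded. Let $\psi=\bigoplus_i(\varphi_i\otimes\chi_v^{\epsilon_i})[d_i]$ be an Arthur parameter of $\mathrm U(m)_v$, where the tempered parameters $\varphi_i$ of $\mathrm U(m_i)_v$ vary and $m_i,d_i,\epsilon_i$ are fixed. Then $f(\psi)$ is a finite sum of products of step functions of the $\varphi_i$.*

*Proof.* (1) Let $\Phi$ be a step function, and fix a Whittaker datum. A standard module is induced from a real twist of a tempered representation $\sigma$. Define $\ell$ on it to be $\Phi(\varphi_\sigma)$ if $\sigma$ is generic, and $0$ otherwise.

Whittaker functionals are inherited under induction. So the same formula computes $\ell(\operatorname{Ind}(\sigma\otimes\xi))$ for every tempered $\sigma$ and every unramified $\xi$. Standard modules span the Grothendieck group of each Levi subgroup, so Lemma 4.1.1 applies. Each tempered packet has exactly one generic member [Mo], [At]. Hence $f(\varphi)=\Phi(\varphi)$.

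(2) As $\varphi_i$ moves in its inertial class, $\psi$ moves by unramified twists of a parameter of a Levi subgroup $M$. By descent, $f(\psi)$ is the value of the stable distribution of that parameter at $f_M$. It is constant because $f_M$ is bounded.

Moreover, $f(\psi)$ is the twisted trace of a fixed test function on the representation of $\mathrm{GL}_m(E_v)$ attached to $\psi$ [Mo, Prop. 3.1.1, Thm. 3.2.1]. It therefore vanishes unless the $\varphi_i$ have bounded depth, which leaves finitely many inertial classes. ∎

### 4.2. Review of the trace formula

Throughout, $\nu$ denotes the infinitesimal character of an irreducible algebraic representation.

**4.2.1.** Let $G'$ be an inner form of $\mathrm U(m)$. Since $\nu$ is regular, the $\nu$-part $I^{G'}_\nu$ of the discrete part of the trace formula is the trace on the $\nu$-part of the discrete spectrum [A1, §3]. Its stabilization [A2], [MW2] reads
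$$I_\nu^{G'}(f)=\sum_H\iota(G',H)\sum_{\nu'\mapsto\nu}S^H_{\nu'}(f^H).\tag{8}$$
Here $H$ runs over the groups $\mathrm U(a)\times\mathrm U(b)$ with $a+b=m$ and $a\ge b\ge0$, and the $L$-embeddings are defined using $\chi$. At a split place outside $S$, the transfer is a constant term, up to an unramified twist.

**4.2.2.** Let $\mathcal C(m,\nu)$ be the set of cuspidal automorphic representations of $\mathrm{GL}_m(\mathbb A_E)$ that are conjugate self-dual of sign $(-1)^{m-1}$ and have infinitesimal character $\nu$. They are tempered at all finite places [Ca]. So they define tempered parameters of each $\mathrm U(m)_v$.

Consider an Arthur parameter of $\mathrm U(m)$ with infinitesimal character $\nu$. By Clozel's purity lemma [Cl, Lem. 4.9], each cuspidal constituent has the same archimedean components as its conjugate dual. Since $\nu$ is regular, the constituents are conjugate self-dual and the parameter is multiplicity free. Hence it has the form
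$$\psi=\boxplus_{i=1}^t(\tau_i\otimes\chi^{\epsilon_i})[d_i],\qquad\tau_i\in\mathcal C(m_i,\nu_i),$$
with $\epsilon_i\in\{0,1\}$ congruent to $m-m_i-d_i+1$ modulo $2$.

Call the set $\{(m_i,d_i,\nu_i)\}$ the *shape* of $\psi$. There are finitely many shapes, and the shape determines $\psi_\infty$. By regularity the triples in a shape are distinct. So the parameters of a given shape are indexed by $\prod_i\mathcal C(m_i,\nu_i)$.

The stable multiplicity formula [Mo, Thm. 5.1.2] states that
$$S_\nu^{\mathrm U(m)}(f)=\sum_\psi2^{1-t}\,\varepsilon_\psi(s_\psi)\prod_vf_v(\psi_v).\tag{9}$$
The sign $\varepsilon_\psi(s_\psi)$ is determined by the shape and by the root numbers $\varepsilon(\frac12,\tau_i\chi^{\epsilon_i}\times(\tau_j\chi^{\epsilon_j})^\vee)\in\{\pm1\}$.

**4.2.3.** Let $f_\nu$ be the sum of pseudo-coefficients of the discrete series of $\mathrm U(m)(F\otimes\mathbb R)$ with infinitesimal character $\nu$. Its endoscopic transfers may be taken to be linear combinations of functions $f_{\nu^+}\otimes f_{\nu^-}$; see [Zh, §9.1] for an account.

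Arthur's formula [A1, Thm. 6.1], applied to $\operatorname{Res}_{F/\mathbb Q}\mathrm U(m)$, has the form
$$I_\nu^{\mathrm U(m)}(f_\nu h)=\sum_M\sum_\gamma a(M,\gamma,\nu)\,O^M_\gamma(h_M).\tag{10}$$
Here $M$ runs over Levi subgroups. The element $\gamma$ runs over the rational semisimple classes of $M$ that lie in a real maximal torus which is compact modulo the $\mathbb Q$-split center $A_M$. Only finitely many such classes meet a given compact subset of $M(\mathbb A_f)$.

### 4.3. The spectral side

For a product $\Phi=\prod_{v\in S}\Phi_v$ of step functions, define
$$C(m,\nu,\Phi,\Psi;\mathfrak n)=\sum_\tau\Phi(\tau_S)\prod_{\mathfrak p^n\Vert\mathfrak n}\delta_n(\Psi\tau_{\mathfrak p}).$$
The sum is over the $\tau\in\mathcal C(m,\nu)$ that are unramified outside $S$ and $\mathfrak n$. It has finitely many non-zero terms, since their conductors are bounded.

**Lemma 4.3.1.** *Let $f=f_\infty f_Sf^\Psi_{m,\mathfrak n}$, with $f_\infty$ arbitrary and $f_S$ bounded. The contribution of a shape $\{(m_i,d_i,\nu_i)\}$ to (9) is a finite linear combination of products*
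$$\prod_iC(m_i,\nu_i,\Phi_i,\Psi\circ S_{d_i};\mathfrak n).$$
*The coefficients and the $\Phi_i$ do not depend on $\mathfrak n$.*

*Proof.* The archimedean factor is constant on the shape. At $\mathfrak p^n\Vert\mathfrak n$, the local factor is $\prod_i\delta_n(\Psi S_{d_i}\tau_{i,\mathfrak p})$ by 2.1.2. At the other places outside $S$, it is $1$ if all the $\tau_i$ are unramified and $0$ otherwise. At places in $S$ we apply Lemma 4.1.3 (2).

It remains to treat the sign. We compute the root numbers with $\psi_E$. Since $\psi_E$ is trivial on $\mathbb A_F$, the local root number of a representation $U\oplus U^{c\vee}$ equals $1$ [GGP, Prop. 5.1]. The same computation applies to the two places above a split place. Unramified places also contribute $1$.

So only the non-split places in $S$ contribute, and their contributions depend only on the inertial classes of the $\tau_{i,v}$. The sign can therefore be absorbed into the step functions. ∎

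### 4.4. The geometric side

**Lemma 4.4.1.** *If $f_S$ is bounded, then $I_\nu^{\mathrm U(m)}(f_\nu f_Sf^\Psi_{m,\mathfrak n})$ is uniform for $m\le N$.*

*Proof.* Let $(M,\gamma)$ contribute to (10). The test function is bounded at every finite place, so the eigenvalues of $\gamma$ are algebraic units. For the same reason, every rational character of $M$ takes the value $\pm1$ on $\gamma$. Since $\gamma$ lies in a torus that is compact modulo $A_M$, it lies in a compact subgroup at infinity.

By Kronecker's theorem the eigenvalues are roots of unity. They have degree at most $m$ over $E$, so $\gamma^{N_0}=1$.

At a prime $\mathfrak p\mid\mathfrak n$, such a $\gamma$ is conjugate into $M(\mathcal O_{\mathfrak p})$. Hence the contributing classes lie in a finite set independent of $\mathfrak n$. The term of each class is a constant times
$$\prod_{\mathfrak p\mid\mathfrak n}O^M_\gamma\bigl((f^\Psi_{m,\mathfrak p})_M\bigr)\big/O^M_\gamma(\mathbf 1_{M(\mathcal O_{\mathfrak p})}).$$

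Since $q_{\mathfrak p}\equiv1\pmod{N_0}$, the eigenvalues of $\gamma$ lie in $F_{\mathfrak p}$, and distinct eigenvalues remain distinct modulo $\mathfrak p$. So $M_\gamma$ is a Levi subgroup $\prod_j\mathrm{GL}_{a_j}$ over $F_{\mathfrak p}$, and $\gamma$ is a scalar $\zeta_j$ in the $j$-th factor. The $a_j$ and the orders of the $\zeta_j$ do not depend on $\mathfrak p$.

By descent, the factor at $\mathfrak p$ is the value at $\gamma$ of the constant term of $f^\Psi_{m,\mathfrak p}$ along $M_\gamma$. By the Plancherel formula for $M_\gamma$, this value is
$$\prod_j\int\omega_\tau(\zeta_j^{-1})\,\delta_n(\Psi\tau)\,d\mu(\tau),$$
where the $j$-th integral is taken for $\mathrm{GL}_{a_j}(F_{\mathfrak p})$. Apply Theorem 3.3.1. ∎

### 4.5. The induction

**Proposition 4.5.1.** *For $m\le N$, the following functions of $\mathfrak n$ are uniform:*

1. *$S^{\mathrm U(m)}_\nu(f_\nu f_Sf^\Psi_{m,\mathfrak n})$, for all $\nu$, $\Psi$ and bounded $f_S$;*
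2. *$C(m,\nu,\Phi,\Psi;\mathfrak n)$, for all $\nu$, $\Phi$ and $\Psi$.*

*Proof.* We use induction on $m$. Apply (8) to $G'=\mathrm U(m)$ and the function in (1). The left side is uniform by Lemma 4.4.1. For $H=\mathrm U(a)\times\mathrm U(b)$ with $b>0$, the transfer is a finite sum of products of functions of the same kind, by 4.1 and 4.2.3. These terms are uniform by the induction hypothesis. The remaining term is the function in (1).

For (2), choose $f_S$ with $f_S(\varphi)=\Phi(\varphi)$ by Lemma 4.1.3 (1), and expand the function in (1) by (9). The shape $\{(m,1,\nu)\}$ contributes a non-zero multiple of $C(m,\nu,\Phi,\Psi;\mathfrak n)$. In every other shape all the $m_i$ are less than $m$. Their contributions are uniform by Lemma 4.3.1 and the induction hypothesis. ∎

**4.5.2. Proof of Theorem 1 in case (a).** Let $\nu$ be the infinitesimal character of $\pi_\infty$. There are finitely many irreducible representations with this infinitesimal character, and their characters are linearly independent. Choose $f_\infty$ with trace $1$ on $\pi_\infty$ and trace $0$ on the others. Then
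$$\operatorname{mult}(\pi_\infty,\mathfrak n)=I^G_\nu(f_\infty\,e_{K(\mathfrak n)}),$$
where $e_{K(\mathfrak n)}$ is the idempotent of $K(\mathfrak n)$.

Apply (8). The transfers at $S$ are bounded and independent of $\mathfrak n$. At $\mathfrak p^n\Vert\mathfrak n$, the transfer to $\mathrm U(a)\times\mathrm U(b)$ may be taken to be $B_N(n)\,f^{\rm id}_{a,\mathfrak p}\otimes f^{\rm id}_{b,\mathfrak p}$.

Now apply (9) to both factors of $H$. The archimedean transfer contributes a constant for each pair of shapes. By Lemma 4.3.1, the multiplicity is $\prod_{\mathfrak p^n\Vert\mathfrak n}B_N(n)$ times a finite linear combination of products of functions $C(\cdots;\mathfrak n)$. It is uniform by Proposition 4.5.1. ∎

**4.5.3. Proof of Theorem 1 in case (b).** Call a function on $\mathrm{GL}_m(F_{v_0})$ *cuspidal* if its trace vanishes on all properly induced representations. We repeat the argument with test functions that are cuspidal at $v_0$, and with step functions $\Phi_{v_0}$ supported on discrete parameters.

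These two classes correspond under both parts of Lemma 4.1.3. For part (1) this follows from the formula for $\ell$. For part (2), the representation attached to $\psi$ is properly induced unless $t=1$ and $\varphi_1$ is discrete. The transfer from $G(F_{v_0})$ to $\mathrm{GL}_N(F_{v_0})$ is cuspidal. All terms of (8) with $b>0$ vanish, because $H$ is then a proper Levi subgroup at $v_0$.

In Lemma 4.4.1, cuspidality forces $M=\mathrm U(m)$ and forces $\gamma$ to be elliptic at $v_0$. The eigenvalues of $\gamma$ lie in $F_{v_0}$, so $\gamma$ is a scalar in $E$. It is then a scalar in $F_{\mathfrak p}$ at every split prime $\mathfrak p$, and no congruence condition on $q_{\mathfrak p}$ is needed. The rest of the proof is unchanged. ∎

## 5. Application: Betti numbers

**5.1. Proof of Theorem 2.** Let $V$ be the coefficient system, which we may assume irreducible. By Zucker's conjecture [Lo], [SS], intersection cohomology is $L^2$-cohomology. By Borel–Casselman [BC], its dimension in degree $j$ is
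$$b(\mathfrak n)=\sum_{\pi_\infty}\operatorname{mult}(\pi_\infty,\mathfrak n)\,\dim H^j(\mathfrak g,K_\infty;\pi_\infty\otimes V).$$
Only finitely many $\pi_\infty$ contribute, and Theorem 1 applies to each. So $b(\mathfrak n)$ is uniform. The same argument applies to each Hodge type.

In particular, $b(\mathfrak p^n)=u(q_{\mathfrak p},n)$ for one exponential polynomial $u$. Put $P_n(x)=u(x,n)$. All the $P_n$ lie in $k(x^{1/D})$, for some $D$ and some finitely generated field $k\subset\mathbb C$. The series $\sum_nP_nT^n$ is rational over this field.

It remains to show that $P_n\in\mathbb Q[x]$. Write $P_n=\sum_{i=0}^{D-1}R_i(x)x^{i/D}$ with $R_i\in k(x)$. By Chebotarev's theorem, infinitely many rational primes $q$ are norms of primes in $\mathcal P$. For almost all of them, $P_n(q)$ is an integer and $t^D-q$ is irreducible over $k$. For the latter, apply Eisenstein's criterion in the algebraic closure of $\mathbb Q$ in $k$, which is a number field.

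Hence $R_i=0$ for $i>0$. The rational function $R_0$ takes integer values at infinitely many integers, so it lies in $\mathbb Q[x]$. Finally, a power series over $\mathbb Q(x)$ that is rational over an extension field is rational over $\mathbb Q(x)$. ∎
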